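\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\endrem}{\hfill{\small //}}
\DeclareMathOperator{\sgn}{sgn}

\title[Area deviation and the non-extremality of ellipses]{Polygons in arbitrary position and the non-extremality of ellipses for the area deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}

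\begin{document}

\begin{abstract}\noindent
By a theorem of Sas ({\it Compositio Math.}, 1939), ellipses are the planar convex bodies of given area that are hardest to approximate by inscribed $n$-gons. We decide, for every $n\geq 3$, whether this remains true when the $n$-gons are in arbitrary position and the error is the area of the symmetric difference. The answer is always negative: arbitrarily close to the disc there are bodies with real analytic boundary and positive curvature that are strictly harder to approximate. The proof combines an explicit second variation with the irrationality of an angle determined by the best approximating $n$-gon of the disc.

In the opposite direction, we average over the rotations of a regular polygon to show that two additional sides always restore the inequality: every planar convex body is approximated better with $n+2$ sides than an ellipse of the same area is with $n$ sides. Consequently, the worst relative error over all planar convex bodies is $\pi^2/(4n^2)+O(n^{-3})$.
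\end{abstract}

\maketitle

\section{Introduction}

\subsection{An extremal property of ellipses}
A basic question in the approximation theory of convex bodies asks which bodies are farthest from the polytopes of a given complexity. Let $\K$ be the set of \textit{convex bodies} in $\R^2$, by which we mean compact, convex sets with non-empty interior. For $n\geq 3$, let $\Pol_n\subseteq\K$ consist of the polygons with at most $n$ sides. We write $|A|$ for the area of $A\subseteq\R^2$ and $B$ for the unit disc centered at the origin $o$. For inscribed polygons, the question was answered by Blaschke when $n=3$ and by Sas in general.

\begin{thmx}[Sas \cite{Sas}]\label{thm:sas}
For every $K\in\K$ and $n\geq 3$, there exists $P\in\Pol_n$ such that $P\subseteq K$ and
\[
\frac{|K\setminus P|}{|K|}\leq 1-\frac{n}{2\pi}\sin\frac{2\pi}{n}.
\]
If $K$ is an ellipse, then no inscribed $P\in\Pol_n$ gives a smaller value than the right-hand side.
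\end{thmx}

Sas constructed a one-parameter family of inscribed polygons, modeled on the rotations of a regular $n$-gon, and computed their mean area. Macbeath \cite{Macbeath} extended Theorem~\ref{thm:sas} to all dimensions by Steiner symmetrization. Schneider obtained extremal properties of the ball for circumscribed polytopes when the mean width is fixed \cite{Schneider-1967}, and he proved that discs are extremal for the perimeter of inscribed $n$-gons \cite{Schneider-1971}.

For the area of circumscribed polygons, the corresponding statement fails for $n=3$, as a parallelogram shows. However, L.~Fejes T\'oth showed that the bound suggested by the ellipse holds if two more sides are allowed.

\begin{thmx}[L.~Fejes T\'oth; see {\cite[Chapter II]{FejesToth}}]\label{thm:ft}
For every $K\in\K$ and $n\geq 3$, there exists $P\in\Pol_{n+2}$ such that $K\subseteq P$ and
\[
\frac{|P\setminus K|}{|K|}\leq \frac{n}{\pi}\tan\frac{\pi}{n}-1.
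\]
\end{thmx}

\subsection{Polygons in arbitrary position}
If no inclusion is required, then the error is measured by the \textit{area deviation} $|K\sd P|$, where $K\sd P=(K\setminus P)\cup(P\setminus K)$. This leads to the affine invariant
\[
\delta_n(K):=\inf\left\{\frac{|K\sd P|}{|K|}:\,P\in\Pol_n\right\},
\]
whose study goes back to L.~Fejes T\'oth \cite{FejesToth} and Eggleston \cite{Eggleston}. The counterpart of Theorem~\ref{thm:sas} would be the inequality
\begin{equation}\label{eq:question}
\delta_n(K)\leq\delta_n(B)\qquad\text{for every } K\in\K.
\end{equation}

There is good evidence for \eqref{eq:question}. If $K$ has a $C^2$ boundary with positive curvature and affine perimeter $\Omega(K)$, then
\[
\lim_{n\to\infty}n^2\delta_n(K)=\frac{\Omega(K)^3}{32\,|K|};
\]
see Ludwig \cite{Ludwig}. By the affine isoperimetric inequality, each such body satisfies \eqref{eq:question} once $n$ is large enough, depending on $K$. Moreover, Eggleston \cite{Eggleston} proved that best approximating $n$-gons for the perimeter deviation are inscribed, so that the perimeter version of \eqref{eq:question} follows from \cite{Schneider-1971}. Finally, the parallelogram is no longer an obstruction when $n=3$. Comparing $[0,1]^2$ with the triangle with vertices $o$, $(4/3,0)$ and $(0,4/3)$ gives $\delta_3([0,1]^2)\leq 1/3$, whereas $\delta_3(B)=0.363\ldots$

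As far as we know, \eqref{eq:question} has not been decided for any value of $n$. We refer to Gorodzha, Hoehner and Kur \cite[Section 7.2]{GHK} for a recent discussion of Macbeath's theorem and of the asymptotic extremality of ellipsoids. In this paper, we disprove \eqref{eq:question} for every $n\geq 3$, and we prove that it becomes true when two sides are added on the left-hand side.

\subsection{Overview of the paper}
The results are stated in Section~\ref{sec:main}, and Section~\ref{sec:prelim} contains some elementary tools. In Section~\ref{sec:disc}, we describe the best approximating polygons of the disc. Section~\ref{sec:second} is devoted to the second variation of the area deviation at these polygons. In Section~\ref{sec:secant}, we construct polygons from secants and compute a rotation average of a bound for their error. The main theorems are proved in Section~\ref{sec:proofs}. Explicit examples and the asymptotics of the worst case follow in Section~\ref{sec:applications}.

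\section{Main results}\label{sec:main}

Throughout the paper, $n\geq 3$ is an integer and
\begin{equation}\label{eq:angles}
\beta:=\frac{\pi}{n},\qquad t:=\frac12\tan\beta,\qquad \alpha:=\arctan t\in(0,\beta).
\end{equation}
As we recall in Proposition~\ref{prop:disc}, the value for the disc, and hence for every ellipse, is
\begin{equation}\label{eq:disc}
\delta_n(B)=\frac{2\alpha}{\beta}-1.
\end{equation}

For $m\in\N$ and $|\varepsilon|<1/2$, let $K_{m,\varepsilon}$ be the star-shaped set with radial function
\[
\theta\mapsto\sqrt{1+2\varepsilon\cos m\theta}.
\]
Its area is $\pi$. For fixed $m$ and small $|\varepsilon|$, it is a convex body whose boundary is real analytic and has positive curvature. It is origin-symmetric when $m$ is even. Our first result shows that ellipses are not even local maximizers of $\delta_n$.

\begin{theorem}\label{thm:main1}
For every $n\geq 3$, there are infinitely many $m\in\N$ such that
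\[
\delta_n(K_{m,\varepsilon})>\delta_n(B)
\]
for all $\varepsilon\neq 0$ that are sufficiently close to $0$, depending on $n$ and $m$. If $n\neq 4$, then infinitely many of these $m$ are even.
\end{theorem}

The difficulty is that the disc has a whole circle of best approximating polygons, and the perturbation must increase the error near all of them at once. If $n$ does not divide $m$, then the first variation vanishes along this entire circle. The sign of the second variation then depends on the two angles $m\alpha$ and $m\beta$, and we show that the first can be adjusted while the second is kept fixed modulo $\pi$.

Our second result, which corresponds to Theorem~\ref{thm:ft}, limits the extent to which \eqref{eq:question} can fail.

\begin{theorem}\label{thm:main2}
For every $n\geq 3$ and every $K\in\K$,
\[
\delta_{n+2}(K)<\delta_n(B).
\]
\end{theorem}

Together, the two theorems determine the worst case to leading order.

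\begin{corollary}\label{cor:worst}
For every $n\geq 5$,
\[
\delta_n(B)<\sup_{K\in\K}\delta_n(K)\leq\delta_{n-2}(B).
\]
In particular, $\sup_{K\in\K}\delta_n(K)=\pi^2/(4n^2)+O(n^{-3})$ as $n\to\infty$.
\end{corollary}

For comparison, the uniform bounds that follow from Theorem~\ref{thm:sas} and Theorem~\ref{thm:ft} have the leading terms $2\pi^2/(3n^2)$ and $\pi^2/(3n^2)$, respectively. We do not determine the maximizers of $\delta_n$.

\section{Background and preliminaries}\label{sec:prelim}

Convergence in $\K$ refers to the Hausdorff metric, with respect to which $|K\sd L|$ is continuous in $(K,L)$. For this and other standard facts on convex bodies, see \cite{SchneiderBook}. If $K,L\in\K$ contain $o$ in their interiors and have radial functions $\rho_K$ and $\rho_L$, then
\begin{equation}\label{eq:polar}
|K\sd L|=\frac12\int_0^{2\pi}\big|\rho_K(\theta)^2-\rho_L(\theta)^2\big|\dint\theta.
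\end{equation}

\begin{lemma}\label{le:compact}
If $P_l\in\Pol_n$, $l\in\N$, satisfy $\limsup_{l\to\infty}|B\sd P_l|<\pi$, then a subsequence converges to an element of $\Pol_n$.
\end{lemma}
\begin{proof}
There exists $c>0$ such that $|P_l\cap B|\geq c$ and $|P_l|\leq 2\pi$ for all large $l$. The area of a planar convex body is at most the product of its inradius and its perimeter. Hence, $P_l\cap B$ contains a disc of radius $c/(2\pi)$. Since $|P_l|\leq 2\pi$, convexity now shows that the polygons $P_l$ are uniformly bounded. Write each of them as the convex hull of $n$ points and pass to a subsequence along which these points converge. The limit has at most $n$ vertices and area at least $c$.
\end{proof}

The next lemma describes the effect of moving a simple zero of an integrand.

\begin{lemma}\label{le:zero}
Let $I$ be a compact interval and let $g(x,z)$ be smooth for $x\in I$ and $z$ near $0\in\R^d$. Assume that $g(\cdot,0)$ has exactly one zero $x_0$, that $x_0$ is an interior point of $I$, and that $\lambda:=\partial_xg(x_0,0)\neq 0$. Then
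\[
\int_I\Big(|g(x,z)|-\sgn(g(x,0))\,g(x,z)\Big)\dint x=\frac{g(x_0,z)^2}{|\lambda|}+O(\|z\|^3).
\]
The error term is uniform for a family of such functions that have the same $g(\cdot,0)$ and are bounded in $C^2$.
\end{lemma}
\begin{proof}
For small $z$, the function $g(\cdot,z)$ has exactly one zero, namely
\[
x(z)=x_0-g(x_0,z)/\lambda+O(\|z\|^2).
\]
The integrand equals $2|g(x,z)|$ between $x_0$ and $x(z)$ and vanishes elsewhere. On this interval, $|g(x,z)|=(|\lambda|+O(\|z\|))\,|x-x(z)|$. The integral is therefore $(|\lambda|+O(\|z\|))(x(z)-x_0)^2$. All constants depend only on $g(\cdot,0)$ and the $C^2$ norm of $g$.
\end{proof}

We also need three properties of the angle $\alpha$.

\begin{lemma}\label{le:alpha}
Let $A(x):=\arctan(\frac12\tan x)$ for $x\in[0,\pi/2)$, so that $\alpha=A(\beta)$.
\begin{enumerate}
\item[(i)] The function $x\mapsto A(x)/x$ is strictly increasing on $(0,\pi/2)$.
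\item[(ii)] We have $2\alpha>2\beta-\sin\beta$.
\item[(iii)] The number $\alpha/\pi$ is irrational.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $A(0)=0$, and $A'(x)=2/(1+3\cos^2x)$ is strictly increasing. This gives (i). With $c=\cos x\in(0,1)$,
\[
2A'(x)-(2-\cos x)=\frac{(1-c)(2+3c-3c^2)}{1+3c^2}>0,
\]
and integration over $(0,\beta)$ gives (ii).

For (iii), we rewrite $\tan\beta=2\tan\alpha$ as
\[
2\sin(\beta+\alpha)=3\cdot 2\sin(\beta-\alpha).
\]
Suppose that $\alpha/\pi$ is rational. Then each of the numbers $2\sin(\beta\pm\alpha)$ is a sum of two roots of unity. Both are thus algebraic integers whose conjugates have modulus at most $2$. By the identity above, all conjugates of $2\sin(\beta-\alpha)$ have modulus at most $2/3$. This is impossible, since $\sin(\beta-\alpha)\neq0$ and the product of the conjugates of a non-zero algebraic integer is a non-zero integer.
\end{proof}

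\section{Best approximation of the disc}\label{sec:disc}

The content of this section is classical. In particular, it is known that the boundary of a convex body divides the sides of a best approximating polygon in the ratio $1:2:1$ (cf.\ \cite{Eggleston,FejesToth}). We include a proof for the disc because we need the complete list of minimizers.

\begin{proposition}\label{prop:disc}
The minimum of $|B\sd P|$ over $P\in\Pol_n$ is attained precisely by the regular $n$-gons with center $o$ and inradius $\cos\alpha$. Its value is $2n\alpha-\pi$, that is, \eqref{eq:disc} holds.
\end{proposition}
\begin{proof}
The infimum is smaller than $\pi$, so by Lemma~\ref{le:compact} there is a minimizer $P$. Let $k\leq n$ be the number of its sides. Fix a side $S$ and parametrize it by arc length $\tau\in[-L,L]$. Put $\sigma(\tau)=-1$ on $S\cap B$ and $\sigma(\tau)=1$ on $S\setminus B$.

Given $a,b\in\R$, move the line of $S$ in the outer normal direction by $h(a+b\tau)$, where $h\in\R$ is small. Up to a set of area $O(h^2)$, the polygon changes by the region between $S$ and the displaced segment. Since $\partial B$ meets $S$ in at most two points, the area deviation changes by
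\[
h\int_{-L}^{L}\sigma(\tau)(a+b\tau)\dint\tau+o(h).
\]
By minimality, the integral vanishes for all $a$ and $b$. Hence, the interval $S\cap B$ is $[-L/2,L/2]$. It is thus a full chord of $B$, and the midpoint of $S$ is the point of $S$ nearest to $o$. Therefore, both endpoints of $S$ have the same distance $R$ from $o$, and $R^2=1+3L^2/4$.

Adjacent sides share a vertex, so $R$ and $L$ do not depend on $S$. Thus, $P$ is equilateral and inscribed in a circle with center $o$, which means that it is regular. Each side subtends the angle $2\pi/k$ at $o$, and its middle half subtends the angle $2\alpha_k$, where $\alpha_k:=A(\pi/k)$. The inradius of $P$ is therefore $\cos\alpha_k$, and
\[
|P|=2k\sin\alpha_k\cos\alpha_k,\qquad |B\setminus P|=k(\alpha_k-\sin\alpha_k\cos\alpha_k).
\]
It follows that $|B\sd P|=|P|-\pi+2|B\setminus P|=2k\alpha_k-\pi$. By Lemma~\ref{le:alpha}(i), this is strictly decreasing in $k$, and so $k=n$. Every rotation of $P$ about $o$ is a minimizer as well.
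\end{proof}

\section{The second variation of the area deviation}\label{sec:second}

In addition to \eqref{eq:angles}, we use the abbreviations
\[
p:=\cos\alpha,\qquad\kappa:=\frac{p^2}{4\cos^2\beta}=\frac{1+4t^2}{4(1+t^2)}.
\]
Note that
\begin{equation}\label{eq:kappa}
1-\kappa=\tfrac34p^2>0\qquad\text{and}\qquad 4\kappa-1=3p^2t^2>0.
\end{equation}
We identify $\R^2$ with $\mathbb{C}$, and the index $j$ runs through $\Z/n\Z$. For $\varphi\in\R$ and small $a,b\in\R^n$, set $\theta_j:=\varphi+2j\beta$ and
\[
P(\varphi,a,b):=\bigcap_j\left\{x\in\R^2:\,\big\langle x,(1+a_j+\ii b_j)e^{\ii\theta_j}\big\rangle\leq p\right\}.
\]
The polygons $P(\varphi,0,0)$ are the minimizers from Proposition~\ref{prop:disc}.

\begin{lemma}\label{le:chart}
If $P_l\in\Pol_n$ converges to $P(\varphi_0,0,0)$, then for all large $l$ we can write $P_l=P(\varphi_l,a^l,b^l)$, where $\sum_jb_j^l=0$ and $(a^l,b^l)\to(0,0)$.
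\end{lemma}
\begin{proof}
Each of the $n$ vertices of the limit is a limit of vertices of $P_l$. Hence, $P_l$ has exactly $n$ vertices for large $l$, and its sides converge to those of the limit. We may thus write $P_l=\bigcap_j\{x:\langle x,w_j^l\rangle\leq p\}$ with $w_j^l\to e^{\ii(\varphi_0+2j\beta)}$. Let $\varphi_l$ be an argument of $\sum_jw_j^le^{-2\ii j\beta}$, chosen so that $\varphi_l\to\varphi_0$. The real numbers defined by $1+a_j^l+\ii b_j^l=w_j^le^{-\ii(\varphi_l+2j\beta)}$ have the required properties.
\end{proof}

From now on, $m\in\N$ is such that $n$ does not divide $2m$, and we write
\[
U:=\cos m\alpha,\qquad V:=\sin m\alpha,\qquad c_j:=tb_j,\qquad J_j:=a_j-a_{j+1}+2c_j+2c_{j+1}.
\]

\begin{lemma}\label{le:expansion}
As $z=(\varepsilon,a,b)\to0$, we have, uniformly in $\varphi$,
\[
|K_{m,\varepsilon}\sd P(\varphi,a,b)|=\pi\delta_n(B)+\frac2t\,F_\varphi(z)+O(\|z\|^3),
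\]
where $F_\varphi$ is the quadratic form
\[
F_\varphi(z):=\sum_j\Big((a_j+\varepsilon U\cos m\theta_j)^2+(c_j-\varepsilon V\sin m\theta_j)^2+(4\kappa-1)c_j^2-\frac{\kappa}{4}J_j^2\Big).
\]
\end{lemma}
\begin{proof}
Let $u(\theta):=\frac12+\varepsilon\cos m\theta$, let $v$ be half the square of the radial function of $P(\varphi,a,b)$, and put
\[
v_j(\theta_j+x):=\frac{p^2}{2\cos^2x\,(1+a_j+b_j\tan x)^2}.
\]
Fix small, pairwise disjoint intervals centered at the points $\theta_j\pm\alpha$ and $\theta_j+\beta$. For small $z$, we have $v=\min\{v_j,v_{j+1}\}$ on the interval around $\theta_j+\beta$, and $v=v_j$ between the intervals around $\theta_j-\beta$ and $\theta_j+\beta$.

For $-\beta\leq x<\beta$, define $\bar v(\theta_j+x):=v_j(\theta_j+x)$, and let $s(\theta_j+x)$ be $-1$ if $|x|<\alpha$ and $1$ otherwise. Up to finitely many points, $s$ is the sign of $v-u$ at $z=0$. By \eqref{eq:polar}, the area deviation equals
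\[
\int_0^{2\pi}s\,(\bar v-u)\dint\theta+\int_0^{2\pi}s\,(v-\bar v)\dint\theta+\int_0^{2\pi}\big(|v-u|-s\,(v-u)\big)\dint\theta=:T_1+T_2+T_3.
\]

We begin with $T_1$. The function $s$ has period $2\pi/n$ and $n$ does not divide $m$, so $s$ is orthogonal to $\cos m\theta$. Thus, $\int s\,u\dint\theta=n(\beta-2\alpha)=-\pi\delta_n(B)$. The substitution $\tau=\tan x$ gives
\[
\int_{\theta_j-\beta}^{\theta_j+\beta}s\,v_j\dint\theta=\frac{p^2}{2}\int_{-2t}^{2t}\frac{\sigma(\tau)}{(1+a_j+b_j\tau)^2}\dint\tau,
\]
where $\sigma=-1$ on $(-t,t)$ and $\sigma=1$ elsewhere. The integrals of $\sigma(\tau)$, $\tau\sigma(\tau)$ and $\tau^2\sigma(\tau)$ over $[-2t,2t]$ are $0$, $0$ and $4t^3$. By Taylor expansion, the right-hand side is $6p^2t^3b_j^2+O(\|z\|^3)$. In view of \eqref{eq:kappa},
\[
T_1=\pi\delta_n(B)+\frac2t\,(4\kappa-1)\sum_jc_j^2+O(\|z\|^3).
\]

The integrand of $T_2$ vanishes outside the intervals around the points $\theta_j+\beta$. On such an interval, $s=1$ and, with $g:=v_j-v_{j+1}$, we have almost everywhere
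\[
v-\bar v=-\tfrac12\big(|g|-\sgn(g|_{z=0})\,g\big).
\]
Moreover, $g(\theta_j+\beta)=-4\kappa J_j+O(\|z\|^2)$, and for $z=0$ the derivative of $g$ at this point is $2p^2\tan\beta/\cos^2\beta=16\kappa t$. Lemma~\ref{le:zero} yields
\[
T_2=-\frac{\kappa}{2t}\sum_jJ_j^2+O(\|z\|^3).
\]

Finally, for small $z$ the integrand of $T_3$ vanishes outside the intervals around the points $\theta_j\pm\alpha$. There, we apply Lemma~\ref{le:zero} to $g:=v_j-u$. We have
\[
g(\theta_j\pm\alpha)=-(a_j+\varepsilon U\cos m\theta_j)\mp(c_j-\varepsilon V\sin m\theta_j)+O(\|z\|^2),
\]
and for $z=0$ the derivative of $g$ at $\theta_j\pm\alpha$ is $\pm t$. Therefore,
\[
T_3=\frac2t\sum_j\Big((a_j+\varepsilon U\cos m\theta_j)^2+(c_j-\varepsilon V\sin m\theta_j)^2\Big)+O(\|z\|^3).
\]
In the variable $x=\theta-\theta_j$, the parameter $\varphi$ enters only through $\varepsilon\cos m(\theta_j+x)$, so all error terms are uniform in $\varphi$.
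\end{proof}

We now come to the main result of this section.

\begin{proposition}\label{prop:positive}
Let $m\in\N$ be such that $n$ does not divide $2m$ and
\begin{equation}\label{eq:criterion}
\big|(1+4t^2)\cot m\alpha-2(1+t^2)\cot m\beta\big|<3t.
\end{equation}
Then there exists $\mu>0$ such that $F_\varphi(z)\geq\mu\|z\|^2$ for every $\varphi\in\R$ and every $z=(\varepsilon,a,b)$ with $\sum_jb_j=0$.
\end{proposition}
\begin{proof}
Note that $\sin m\beta\neq0$ by assumption and that $V\neq0$ by Lemma~\ref{le:alpha}(iii). We write $F_\varphi$ as a sum of squares. Set
\[
e_j:=\tfrac12(a_j+a_{j+1})+c_j-c_{j+1}.
\]
Then $e_j+J_j/2=a_j+2c_j$ and $e_j-J_j/2=a_{j+1}-2c_{j+1}$. Squaring and summing gives $\sum_j(e_j^2+J_j^2/4)=\sum_j(a_j^2+4c_j^2)$. Hence, the part of $F_\varphi$ that does not involve $\varepsilon$ is
\begin{equation}\label{eq:part0}
\sum_j\Big(a_j^2+4\kappa c_j^2-\frac\kappa4J_j^2\Big)=(1-\kappa)\sum_ja_j^2+\kappa\sum_je_j^2.
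\end{equation}

Next, let $C_j:=\cos m\theta_j$, $S_j:=\sin m\theta_j$ and $D_j:=\cos m(\theta_j+\beta)$. Since $D_j+D_{j-1}=2C_j\cos m\beta$ and $D_j-D_{j-1}=-2S_j\sin m\beta$, summation by parts shows that
\[
\sum_je_jD_j=\cos m\beta\sum_ja_jC_j-2\sin m\beta\sum_jc_jS_j.
\]
With
\[
\eta:=\frac{V}{2\sin m\beta}\qquad\text{and}\qquad\xi:=U-\frac V2\cot m\beta,
\]
the part of $F_\varphi$ that is linear in $\varepsilon$ is therefore
\begin{equation}\label{eq:part1}
2\varepsilon\sum_j(Ua_jC_j-Vc_jS_j)=2\varepsilon\sum_j(\xi a_jC_j+\eta e_jD_j).
\end{equation}

As $n$ does not divide $2m$, we have $\sum_jC_j^2=\sum_jS_j^2=\sum_jD_j^2=n/2$. In particular, the coefficient of $\varepsilon^2$ in $F_\varphi$ is $n/2$. Completing the squares in \eqref{eq:part0} and \eqref{eq:part1}, we arrive at
\begin{equation}\label{eq:squares}
F_\varphi(z)=(1-\kappa)\sum_j\Big(a_j+\frac{\varepsilon\xi C_j}{1-\kappa}\Big)^2+\kappa\sum_j\Big(e_j+\frac{\varepsilon\eta D_j}{\kappa}\Big)^2+\frac n2\,\gamma\,\varepsilon^2,
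\end{equation}
where
\[
\gamma:=1-\frac{\xi^2}{1-\kappa}-\frac{\eta^2}{\kappa}.
\]
Using $1=U^2+V^2$, the relation $4\eta^2=V^2(1+\cot^2m\beta)$, and then \eqref{eq:kappa}, we obtain
\begin{align*}
\kappa(1-\kappa)\gamma&=(1-\kappa)\Big(\kappa-\frac14\Big)V^2-\Big(\kappa U-\frac V2\cot m\beta\Big)^2\\
&=\frac{p^4V^2}{16}\Big(9t^2-\big((1+4t^2)\cot m\alpha-2(1+t^2)\cot m\beta\big)^2\Big).
\end{align*}
Thus, $\gamma>0$ by \eqref{eq:criterion}, and $F_\varphi\geq0$.

If $F_\varphi(z)=0$, then \eqref{eq:squares} gives $\varepsilon=0$, then $a=0$, and then $c_j=c_{j+1}$ for all $j$. Together with $\sum_jb_j=0$, this forces $z=0$. Since $F_\varphi$ is continuous and periodic in $\varphi$, the claim follows by compactness.
\end{proof}

\begin{remark}
For $m=1$ and $m=2$, the left-hand side of \eqref{eq:criterion} equals $3t$. This reflects the affine invariance of $\delta_n$, since these two frequencies correspond to infinitesimal translations and area-preserving linear maps.\endrem
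\end{remark}

\section{Secant polygons and rotation averages}\label{sec:secant}

For a compact interval or segment $I$, we denote by $I^*$ its \textit{middle half}, which has the same midpoint and half the length. It is a classical fact that the best affine $L^1$-approximation of a concave function on $I$ interpolates at the endpoints of $I^*$. The next lemma assembles such secants into a concave function.

\begin{lemma}\label{le:secant}
Let $f$ be continuous and concave on a compact interval $I$, and let $I_1,\ldots,I_k$ be non-degenerate, compact intervals with disjoint interiors and union $I$. Put $M:=I_1^*\cup\cdots\cup I_k^*$. There exists a minimum $q$ of $k$ affine functions such that
\[
\int_I|f-q|\dint x\leq2\int_Mf\dint x-\int_If\dint x.
\]
\end{lemma}
\begin{proof}
Let $\ell_i$ be the affine function that agrees with $f$ at the endpoints of $I_i^*$, and let $q:=\min_i\ell_i$. By concavity, $\ell_i\leq f$ on $I_i^*$ and $\ell_i\geq f$ on $I\setminus I_i^*$. Hence, $q=\ell_i$ on $I_i^*$ and $f\leq q\leq\ell_i$ on $I_i\setminus I_i^*$. It follows that
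\[
\int_{I_i}|f-q|\dint x\leq\int_{I_i}|f-\ell_i|\dint x=2\int_{I_i^*}(f-\ell_i)\dint x-\int_{I_i}(f-\ell_i)\dint x.
\]
The terms involving $\ell_i$ cancel, and we sum over $i$.
\end{proof}

As in the proof of Theorem~\ref{thm:sas} in \cite{Sas}, we obtain the subdivisions by projecting a rotating regular polygon onto a line. For $\varphi\in[0,2\pi)$, let $Q_\varphi$ be the regular $n$-gon inscribed in $B$ whose outer normals are $e^{\ii\theta_j}$, where again $\theta_j=\varphi+2j\beta$. Its $j$th side has the endpoints $e^{\ii(\theta_j\pm\beta)}$, and the middle half of this side has the endpoints $re^{\ii(\theta_j\pm\alpha)}$, where
\[
r:=\frac{\cos\beta}{\cos\alpha}\in(\cos\beta,1).
\]
We call the side \textit{upper} if $\sin\theta_j>0$ and \textit{lower} if $\sin\theta_j<0$.

Let $I_\varphi\subseteq[-1,1]$ be the orthogonal projection of $Q_\varphi$ onto the first coordinate axis. The projections of the upper sides subdivide $I_\varphi$, and we write $M_\varphi^+$ for the union of their middle halves. The set $M_\varphi^-$ is defined in the same way from the lower sides. Finally, let
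\begin{equation}\label{eq:defPsi}
\Psi(x):=\frac1{2\pi}\int_0^{2\pi}\Big(1-2\cdot\mathbf 1_{I_\varphi}(x)+2\cdot\mathbf 1_{M_\varphi^+}(x)\Big)\dint\varphi,\qquad x\in[-1,1].
\end{equation}
Reflection in the first coordinate axis shows that $M_\varphi^+$ may be replaced by $M_\varphi^-$ in \eqref{eq:defPsi}. Reflection in the second axis shows that $\Psi$ is even.

\begin{lemma}\label{le:kernel}
There exists $x_*\in(0,1)$ such that $\Psi\leq\delta_n(B)$ on $[0,x_*]$ and $\Psi\geq\delta_n(B)$ on $[x_*,1]$. Furthermore,
\[
\int_{-1}^1\big(\Psi(x)-\delta_n(B)\big)\dint x<0.
\]
\end{lemma}
\begin{proof}
Let $R>0$, $\omega\in(0,\pi/2)$ and $x=R\cos\vartheta$ with $\vartheta\in[0,\pi/2]$. For $\theta\in(0,\pi)$, the projection of the segment with endpoints $Re^{\ii(\theta\pm\omega)}$ contains $x$ if and only if
\[
\cos(\theta+\omega)\leq\cos\vartheta\leq\cos(\theta-\omega),
\]
that is, if and only if $|\vartheta-\omega|\leq\theta\leq\vartheta+\omega$. These $\theta$ form an interval of length $2\min\{\vartheta,\omega\}$. We apply this to each of the $n$ sides of $Q_\varphi$, once with $(R,\omega)=(1,\beta)$ and once with $(R,\omega)=(r,\alpha)$. For fixed $x$ and all but finitely many $\varphi$, at most one upper side projects onto a set containing $x$. We obtain
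\[
\Psi(x)=\begin{cases}
1-\frac2\beta(\beta-\alpha)=\delta_n(B)\quad&\text{if }0\leq x\leq\cos\beta,\\[2pt]
1-\frac2\beta\big(\arccos x-\arccos\frac xr\big)&\text{if }\cos\beta\leq x\leq r,\\[2pt]
1-\frac2\beta\arccos x&\text{if }r\leq x\leq1.
\end{cases}
\]
This function is continuous. It decreases on $[\cos\beta,r]$, because $(r^2-x^2)^{-1/2}>(1-x^2)^{-1/2}$, and it increases on $[r,1]$ to $\Psi(1)=1>\delta_n(B)$. This proves the first assertion.

The set $M_\varphi^+$ has half the length of $I_\varphi$, and the mean length of $I_\varphi$ is $\frac2\beta\int_0^\beta\cos\theta\dint\theta=2\sin\beta/\beta$. By \eqref{eq:defPsi} and \eqref{eq:disc},
\[
\int_{-1}^1\big(\Psi(x)-\delta_n(B)\big)\dint x=2-\frac{2\sin\beta}{\beta}-2\delta_n(B)=\frac2\beta\,(2\beta-\sin\beta-2\alpha),
\]
which is negative by Lemma~\ref{le:alpha}(ii).
\end{proof}

\begin{proposition}\label{prop:average}
If $w\colon[-1,1]\to[0,\infty)$ is concave and positive on $(-1,1)$, then
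\[
\int_{-1}^1\Psi(x)w(x)\dint x<\delta_n(B)\int_{-1}^1w(x)\dint x.
\]
\end{proposition}
\begin{proof}
Since $\Psi$ is even, we may replace $w(x)$ by $(w(x)+w(-x))/2$. Then $w$ is even and concave, and hence non-increasing on $[0,1]$. By Lemma~\ref{le:kernel}, we have $(\Psi-\delta_n(B))(w-w(x_*))\leq0$ on $[-1,1]$, and so
\[
\int_{-1}^1\big(\Psi-\delta_n(B)\big)\,w\dint x\leq w(x_*)\int_{-1}^1\big(\Psi-\delta_n(B)\big)\dint x<0.\qedhere
\]
\end{proof}

\section{Proofs of Theorem~\ref{thm:main1} and Theorem~\ref{thm:main2}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main1}}
Let $k\in\{1,2\}$, where $k=1$ if $n=4$, and consider the integers $m=k+2n\nu$ with $\nu\in\N$. For all of them, $n$ does not divide $2m$ and $\cot m\beta=\cot k\beta$. Thus, \eqref{eq:criterion} asks that $\cot m\alpha$ lie in a non-empty open interval that does not depend on $\nu$. By Lemma~\ref{le:alpha}(iii), the angles $m\alpha=k\alpha+2n\nu\alpha$ are dense modulo $\pi$. Hence, \eqref{eq:criterion} holds for infinitely many of these $m$, and they are even if $k=2$.

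Now fix any $m$ that satisfies the hypotheses of Proposition~\ref{prop:positive}. Suppose that there are $\varepsilon_l\neq0$ with $\varepsilon_l\to0$ and $\delta_n(K_{m,\varepsilon_l})\leq\delta_n(B)$. Since $|K_{m,\varepsilon_l}|=\pi$, we can choose $P_l\in\Pol_n$ such that
\begin{equation}\label{eq:contra}
|K_{m,\varepsilon_l}\sd P_l|\leq\pi\delta_n(B)+|\varepsilon_l|^3.
\end{equation}
Then $\limsup_{l\to\infty}|B\sd P_l|\leq\pi\delta_n(B)<\pi$. By Lemma~\ref{le:compact} and Proposition~\ref{prop:disc}, we may assume that $P_l$ converges to $P(\varphi_0,0,0)$ for some $\varphi_0$. Write $P_l=P(\varphi_l,a^l,b^l)$ as in Lemma~\ref{le:chart} and put $z_l:=(\varepsilon_l,a^l,b^l)$. Lemma~\ref{le:expansion}, Proposition~\ref{prop:positive} and \eqref{eq:contra} give
\[
\frac{2\mu}{t}\|z_l\|^2\leq|\varepsilon_l|^3+O(\|z_l\|^3)=O(\|z_l\|^3).
\]
This is impossible, because $z_l\neq0$ and $z_l\to0$.\qed

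\subsection{Proof of Theorem~\ref{thm:main2}}
By affine invariance, we may assume that
\[
K=\{(x,y):\,-1\leq x\leq1,\ -f_-(x)\leq y\leq f_+(x)\},
\]
where $f_+$ and $f_-$ are continuous and concave on $[-1,1]$, and where $w:=f_++f_-$ is non-negative on $[-1,1]$ and positive on $(-1,1)$.

Given $\varphi$, we apply Lemma~\ref{le:secant} on $I_\varphi$ to $f_+$, with the subdivision induced by the upper sides of $Q_\varphi$, and to $f_-$, with the subdivision induced by the lower sides. Let $q_+$ and $q_-$ be the resulting functions and set
\[
P_\varphi:=\{(x,y):\,x\in I_\varphi,\ -q_-(x)\leq y\leq q_+(x)\}.
\]
This is a bounded intersection of at most $n+2$ closed halfplanes.

For $x\in I_\varphi$, the vertical section of $K\sd P_\varphi$ over $x$ has length at most
\[
|f_+(x)-q_+(x)|+|f_-(x)-q_-(x)|.
\]
This includes the case in which the section of $P_\varphi$ is empty, since then $q_+(x)+q_-(x)<0$ and the sum above is at least $w(x)$. For $x\in[-1,1]\setminus I_\varphi$, the section has length $w(x)$. Lemma~\ref{le:secant} therefore gives
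\[
|K\sd P_\varphi|\leq\int_{-1}^1w\dint x-2\int_{I_\varphi}w\dint x+2\int_{M_\varphi^+}f_+\dint x+2\int_{M_\varphi^-}f_-\dint x.
\]
By Fubini's theorem and \eqref{eq:defPsi}, used with both $M_\varphi^+$ and $M_\varphi^-$, the mean of the right-hand side over $\varphi\in[0,2\pi)$ is $\int_{-1}^1\Psi w\dint x$. By Proposition~\ref{prop:average}, there exists $\varphi$ such that
\[
|K\sd P_\varphi|<\delta_n(B)\,|K|.
\]
Since $\delta_n(B)<1$, the set $P_\varphi$ has positive area, and thus it belongs to $\Pol_{n+2}$.\qed

\section{Applications}\label{sec:applications}

\subsection{Explicit examples for triangles and quadrilaterals}
The proof of Theorem~\ref{thm:main1} applies to every $m$ that satisfies the hypotheses of Proposition~\ref{prop:positive}, and these can be checked by hand.

For $n=3$, we have $t=\sqrt3/2$ and $\alpha=\arg(2+\ii\sqrt3)$. Since $(2+\ii\sqrt3)^{10}=11041+7316\sqrt3\,\ii$, the left-hand side of \eqref{eq:criterion} for $m=10$ is
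\[
\frac1{\sqrt3}\left|\frac{11041}{1829}-\frac72\right|<\frac{3}{\sqrt3}<3t.
\]
Thus, for small $\varepsilon\neq0$ the origin-symmetric body $K_{10,\varepsilon}$ is harder to approximate by triangles than the disc.

For $n=4$, we have $t=1/2$ and $\alpha=\arg(2+\ii)$. Since $(2+\ii)^9=-718-1199\,\ii$, the left-hand side of \eqref{eq:criterion} for $m=9$ is
\[
\left|\frac{1436}{1199}-\frac52\right|<\frac32=3t.
\]
Thus, for small $\varepsilon\neq0$ the body $K_{9,\varepsilon}$ is harder to approximate by quadrilaterals than the disc.

\subsection{The worst case for polygons with many sides}

\begin{proof}[Proof of Corollary~\ref{cor:worst}]
The two inequalities are Theorem~\ref{thm:main1} and Theorem~\ref{thm:main2}, the latter with $n-2$ in place of $n$. Since $A(x)=x/2+x^3/8+O(x^5)$, it follows from \eqref{eq:disc} that
\[
\delta_n(B)=\frac{\pi^2}{4n^2}+O(n^{-4}).
\]
Hence, both bounds equal $\pi^2/(4n^2)+O(n^{-3})$.
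\end{proof}

\begin{remark}
By Theorem~\ref{thm:main1}, the index $n+2$ in Theorem~\ref{thm:main2} cannot be replaced by $n$, even if equality is allowed. We do not know whether it can be replaced by $n+1$. Our argument also leaves open whether \eqref{eq:question} holds for centrally symmetric bodies when $n=4$.\endrem
\end{remark}

\begin{thebibliography}{9}

\bibitem{Eggleston}
H.~G. Eggleston, \emph{Approximation to plane convex curves. (I) Dowker-type theorems}, Proc. London Math. Soc. (3) \textbf{7} (1957), 351--377.

\bibitem{FejesToth}
L.~Fejes T\'oth, \emph{Lagerungen in der Ebene, auf der Kugel und im Raum}, 2nd ed., Springer, Berlin, 1972.

\bibitem{GHK}
Y.~Gorodzha, S.~Hoehner, and G.~Kur, \emph{Approximating the Euclidean ball by polytopes: surprising rates in high dimensions}, preprint (2026), arXiv:2610.34651.

\bibitem{Ludwig}
M.~Ludwig, \emph{Asymptotic approximation of smooth convex bodies by general polytopes}, Mathematika \textbf{46} (1999), 103--125.

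\bibitem{Macbeath}
A.~M. Macbeath, \emph{An extremal property of the hypersphere}, Proc. Cambridge Philos. Soc. \textbf{47} (1951), 245--247.

\bibitem{Sas}
E.~Sas, \emph{\"Uber eine Extremumeigenschaft der Ellipsen}, Compositio Math. \textbf{6} (1939), 468--470.

\bibitem{Schneider-1967}
R.~Schneider, \emph{Eine allgemeine Extremaleigenschaft der Kugel}, Monatsh. Math. \textbf{71} (1967), 231--237.

\bibitem{Schneider-1971}
R.~Schneider, \emph{Zwei Extremalaufgaben f\"ur konvexe Bereiche}, Acta Math. Acad. Sci. Hungar. \textbf{22} (1971), 379--383.

\bibitem{SchneiderBook}
R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd expanded ed., Cambridge University Press, Cambridge, 2014.

\end{thebibliography}

\end{document}
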